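\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,a4wide}

\newcommand{\act}{\curvearrowright}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Mc}{\mathcal M}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Int}{int}

\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{quoted}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Double and high transitivity for groups acting\\ on trees and on extreme boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

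\begin{abstract}
We show that a group with a faithful minimal action of general type on a tree of the same cardinality has a faithful $2$-transitive action, which can be taken highly transitive when the boundary action is topologically free. This extends a theorem of Fima, Le Ma\^itre, Moon and Stalder, and determines the transitivity degree of these groups. For countable groups, the boundary may be replaced by any metric space with contracting dynamics. It cannot be replaced by an arbitrary extreme boundary: we construct a finitely generated simple group which has a topologically free extreme boundary and no $2$-transitive action.
\end{abstract}

\tableofcontents

\section{Introduction}

How transitive can a faithful action of a given infinite group $\Gamma$ be? An action is \textbf{$k$-transitive} if it is transitive on $k$-tuples of distinct points, and \textbf{highly transitive} if this holds for every $k$. The \textbf{transitivity degree} $\td(\Gamma)$ is the supremum of the $k$ for which $\Gamma$ has a faithful $k$-transitive action. The actions built below will be \textbf{highly faithful}: given finitely many non-trivial elements, infinitely many points are moved by all of them.

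\subsection{Some multiply transitive groups}

Faithful highly transitive actions are known for free products \cite{Gu,Hi}, for countable acylindrically hyperbolic groups with trivial finite radical \cite{HO}, and for many subgroups of $\mathrm{SL}_2$ over a local field \cite{GGS}. For groups acting on trees, Fima, Le Ma\^itre, Moon and Stalder proved the following.

\begin{quoted}[{\cite[Theorem A]{FLMMS}}]
A countable group with a minimal action of general type on a tree $\Tc$, topologically free on $\partial\Tc$, has a highly transitive and highly faithful action.
\end{quoted}

If the action on $\Tc$ is faithful but not topologically free on the boundary, then $\td(\Gamma)\leq3$ by a theorem of Le Boudec and Matte Bon \cite{LBMB}. Our first result supplies the lower bound in that case. It also applies to uncountable groups.

\begin{thmi}\label{ThmTree}
Let $\Gamma\act\Tc$ be a faithful minimal action of general type on a tree. Assume that $|\Gamma|=|V(\Tc)|$, which is automatic if $\Gamma$ is countable. Then $\Gamma$ has a highly faithful $2$-transitive action. If $\Gamma\act\partial\Tc$ is topologically free, this action can be chosen highly transitive.
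\end{thmi}

For countable groups, we need much less than a tree. Call an action by homeomorphisms on a Hausdorff space $X$ with at least three points \textbf{extreme} if, for all non-empty open sets $U,V$, there is $\delta\in\Gamma$ with $\delta(X\setminus V)\subseteq U$. When $X$ is compact, it is then known as an \emph{extreme boundary} of $\Gamma$. Call the action \textbf{contracting} if, in addition, $X$ is a bounded metric space, every element of $\Gamma$ is Lipschitz, and for all $U,V$ and $\varepsilon>0$ one can choose $\delta$ so that $\delta$ is $\varepsilon$-Lipschitz on $X\setminus V$ and $\delta\inv$ is $\varepsilon$-Lipschitz on $X\setminus U$.

\begin{thmi}\label{ThmContr}
Let $\Gamma\act X$ be a faithful contracting action of a countable group. Then $\Gamma$ has a highly faithful $2$-transitive action. If $\Gamma\act X$ is topologically free, this action can be chosen highly transitive.
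\end{thmi}

Every action of general type on a geodesic hyperbolic space is contracting on its limit set. Since Rybak \cite{Ry} has extended the results of \cite{LBMB} to such actions, we can compute the transitivity degree in both settings.

\begin{cori}\label{CorTd}
Let $\Gamma$ be as in Theorem \ref{ThmTree} and $X=\partial\Tc$, or let $\Gamma$ be a countable group with an action of general type on a geodesic hyperbolic space which is faithful on the limit set $X$. Then
\[
\td(\Gamma)=\begin{cases}
\infty&\text{if $\Gamma\act X$ is topologically free,}\\
3&\text{if it is not, and $\Gamma$ is $3$-transitive on some orbit in $X$,}\\
2&\text{otherwise.}
\end{cases}
\]
\end{cori}

\subsection{An obstruction for extreme boundaries}

The statement one would like to have is Theorem \ref{ThmContr} with no metric assumption: every countable group with a topologically free extreme boundary should be highly transitive. This is the generality in which Ozawa \cite{Oz} proves selflessness of the reduced $C^*$-algebra. We show that the statement is false, and that even $2$-transitivity can fail.

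\begin{thmi}\label{ThmCounter}
There is a torsion-free simple group $\Gamma$ with a topologically free extreme action on the Cantor set and with the following property. For every $g\in\Gamma\setminus\{1\}$ there is $a\in\Gamma$ such that
\begin{equation}\label{eq:gen}
\la g,aga\inv\ra=\Gamma\qquad\text{and}\qquad\la g,\delta,a\delta a\ra=\Gamma\quad\text{for all }\delta\in\Gamma .
\end{equation}
This group has no $2$-transitive action on a set with at least two points. In particular $\td(\Gamma)=1$.
\end{thmi}

\subsection{Comparison with former results}

Theorem A of \cite{FLMMS} is the countable, topologically free case of Theorem \ref{ThmTree}, and is not used in our proof. Without topological freeness, the closest result we know is that of Gelander and Glasner \cite{GG}, who construct faithful \emph{primitive} actions of countable groups acting on trees. For hyperbolic spaces, Rybak \cite{Ry} shows that topological freeness on the limit set is equivalent to the absence of mixed identities. In Corollary \ref{CorTd}, the bound $3$ and the criterion for equality are due to \cite{LBMB,Ry}; our contribution is the lower bounds. We do not decide whether Theorem \ref{ThmTree} holds when $|\Gamma|>|V(\Tc)|$.

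\subsection{About the proofs}

For Theorems \ref{ThmTree} and \ref{ThmContr} we build a point stabilizer by induction, as in \cite{Hi,HO}, and control it by ping-pong, as in \cite{MS,GG,GGS}. Without topological freeness, the ping-pong subgroup has to be enlarged by all elements which generically preserve its orbits in $X$. The induction can continue as long as the translates of a fundamental domain are dense, and contraction guarantees this.

For Theorem \ref{ThmCounter} we make this density fail: every non-trivial element will mix some open subset of the boundary. The group is a limit of hyperbolic groups, in the manner of Ol'shanskii \cite{Ol}. The future clopen sets are recorded in an ordered set with an involution, a variant of the pocsets of Sageev and Roller \cite{Sa,Ro}. Inclusions between them are governed by a quasiconvex subset of the group, so a theorem of Minasyan \cite{Mi} lets us impose \eqref{eq:gen} without destroying them.

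\subsection{Organization of the paper}

Section \ref{SecPrelim} collects background. Section \ref{SecSchottky} introduces Schottky families, which are used in Section \ref{SecTrans} to prove Theorems \ref{ThmTree} and \ref{ThmContr} and Corollary \ref{CorTd}. Section \ref{SecSystems} develops halfspace systems, and Section \ref{SecCounter} proves Theorem \ref{ThmCounter}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Group actions}

An action of an infinite group is highly faithful as soon as, for every finite $F\subseteq\Gamma\setminus\{1\}$, \emph{some} point is moved by all elements of $F$ (compare \cite[Section 2.1]{FLMMS}). Indeed, if the set of such points were finite for some $F$, enlarging $F$ would show that one of them has trivial stabilizer. Its whole orbit, which is infinite, would then lie in this finite set.

An action by homeomorphisms is \textbf{topologically free} if no non-trivial element fixes a non-empty open set pointwise. If $\Gamma\act X$ is extreme, then $X$ has no isolated point, and every finite subset of $X$ can be sent into any non-empty open set.

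\subsection{Trees and hyperbolic spaces}

An isometric action on a geodesic hyperbolic space is of \textbf{general type} if there are two loxodromic elements with no common fixed point at infinity. In that case the limit set $X$ is infinite, the pairs $(h^+,h^-)$ of fixed points of loxodromic elements are dense in $X\times X$, and these elements have north-south dynamics. We give $X$ a visual metric, which is comparable to $e^{-\varepsilon_0(\cdot|\cdot)_o}$ for some $\varepsilon_0>0$. See \cite{DSU} for these facts, which do not require properness.

\begin{lemma}\label{LemLimit}
An action of general type is contracting on its limit set.
\end{lemma}

\begin{proof}
An isometry $g$ changes Gromov products at $o$ by at most $d(o,go)$, so it is Lipschitz on $X$. Given $U$ and $V$, take a loxodromic $h$ with $h^+\in U$ and $h^-\in V$. Then $h^n(X\setminus V)\subseteq U$ for large $n$. Put $o_n=h^{-n}o$. Up to a uniformly bounded error,
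\[
(h^n\xi|h^n\eta)_o=(\xi|\eta)_{o_n}=(\xi|\eta)_o+d(o,o_n)-(\xi|o_n)_o-(\eta|o_n)_o .
\]
Since $o_n\to h^-\in V$, the last two terms are bounded uniformly in $n$ and in $\xi,\eta\in X\setminus V$. So the Lipschitz constant of $h^n$ on $X\setminus V$ tends to $0$. The same holds for $h^{-n}$ on $X\setminus U$.
\end{proof}

A \textbf{half-tree} of a tree $\Tc$ is the vertex set of a component of $\Tc$ minus an edge. The components of $\Tc$ minus a vertex $v$ are half-trees, called the \textbf{branches} at $v$. Suppose that $\Gamma\act\Tc$ is of general type and \textbf{minimal}, that is, has no proper invariant subtree. Then every orbit of vertices meets every half-tree, and the boundaries $\partial H$ of half-trees form a basis of non-empty clopen subsets of $\partial\Tc$. Moreover the limit set is $\partial\Tc$, and the action is faithful on $\partial\Tc$ if it is faithful on $\Tc$.

\subsection{Quotients of hyperbolic groups}

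Let $G$ be a torsion-free hyperbolic group. Its non-elementary subgroups are its non-cyclic subgroups. The centralizer of a non-trivial element is a maximal cyclic subgroup; it is malnormal and closed under taking roots. Two non-trivial elements are \textbf{commensurable} if they have conjugate non-trivial powers.

A quasiconvex set $Q\subseteq G$ is \textbf{small} relative to a subgroup $H$ if $H\not\subseteq E_1Q\inv QE_2$ for all finite $E_1,E_2\subseteq G$. We use the following results of Minasyan. Part (2) is the torsion-free case of \cite[Theorem 1]{Mi}, and part (1) is proved in the same paper (see its introduction).

\begin{theorem}[\cite{Mi}]\label{ThmMin}
Let $H$ be a non-cyclic subgroup of a torsion-free hyperbolic group $G$.
\begin{enumerate}[label=(\arabic*)]
\item Finite unions and products of quasiconvex sets which are small relative to $H$ are quasiconvex and small relative to $H$. If $Q$ and $Q\inv$ are quasiconvex and $H\not\subseteq E_1QE_2$ for all finite $E_1,E_2$, then $Q$ is small relative to $H$.
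\item Let $Q$ be quasiconvex and small relative to $H$. There is an epimorphism $\varphi$ onto a non-cyclic torsion-free hyperbolic group $\bar G$ such that:
\begin{itemize}
\item $\varphi(H)=\bar G$;
\item $\varphi$ is isometric on $Q$, for a finite generating set of $G$ and its image;
\item elements of $Q$ with conjugate images are conjugate;
\item $C_{\bar G}(\varphi(u))=\varphi(C_G(u))$ for all $u\in Q$.
\end{itemize}
\end{enumerate}
\end{theorem}

\section{Schottky families}\label{SecSchottky}

In this section we fix an extreme action $\Gamma\act X$.

\subsection{Tame families and saturation}

\begin{definition}
A \textbf{Schottky family} is a symmetric subset $S\subseteq\Gamma$ with no element of order at most $2$, together with pairwise disjoint closed sets $D(s)\subseteq X$ such that
\[
s\big(X\setminus\Int D(s\inv)\big)=D(s)\qquad\text{for all }s\in S.
\]
We write $\Lambda(S)=\la S\ra$, and $\Delta(S)$ for the interior of $X\setminus\bigcup_sD(s)$. The family is \textbf{tame} if $\Lambda(S)\Delta(S)$ is dense in $X$.
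\end{definition}

A non-empty reduced word $s_1\cdots s_m$ maps $\Delta(S)$, and each $D(s)$ with $s\neq s_m\inv$, into $D(s_1)$. In particular, distinct points of $\Delta(S)$ lie in distinct $\Lambda(S)$-orbits.

The \textbf{saturation} of a subgroup $\Lambda\leq\Gamma$ is
\[
[\Lambda]=\{g\in\Gamma:\ gx\in\Lambda x\text{ for all $x$ in some dense open subset of }X\}.
\]
It is a subgroup containing $\Lambda$, and it increases with $\Lambda$.

\begin{lemma}\label{LemSep}
Let $S$ be a tame family, $\Lambda=\Lambda(S)$ and $\Delta=\Delta(S)$.
\begin{enumerate}[label=(\arabic*)]
\item If $x$ and $gx$ are distinct points of $\Delta$, then $g\notin[\Lambda]$.
\item Suppose that the cosets $[\Lambda]a_1,\dots,[\Lambda]a_k$ are distinct, and that $k=2$ or the action is topologically free. Then there are $\lambda_i\in\Lambda$ and a non-empty open set $O$ such that the sets $\lambda_ia_iO$ are pairwise disjoint subsets of $\Delta$.
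\end{enumerate}
\end{lemma}

\begin{proof}
(1) For all $y$ near $x$, the points $y$ and $gy$ are distinct and lie in $\Delta$. So $gy\notin\Lambda y$.

(2) It suffices to find $x$ and $\lambda_i$ such that the $\lambda_ia_ix$ are distinct points of $\Delta$. The set $W=\bigcap_ia_i\inv\Lambda\Delta$ is open and dense. If $k=2$, then $a_2a_1\inv\notin[\Lambda]$, so some $x\in W$ satisfies $a_2x\notin\Lambda a_1x$. Any $\lambda_i$ with $\lambda_ia_ix\in\Delta$ will do.

In the topologically free case, choose the $\lambda_i$ so that $\bigcap_i(\lambda_ia_i)\inv\Delta\neq\emptyset$. The elements $\lambda_ia_i$ are distinct, so the set where two of them agree is closed and nowhere dense. Take $x$ in the intersection and outside this set.
\end{proof}

\subsection{Extending families for contracting actions}

Assume now that the action is contracting. A finite Schottky family $S$ is \textbf{shrinking} if $\Delta(S)\neq\emptyset$ and there is $C\geq1$ such that, for every reduced word $s_1\cdots s_ms$, the map $s_1\cdots s_m$ is $C2^{-m}$-Lipschitz on $D(s)$.

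\begin{lemma}\label{LemTame}
Shrinking families are tame.
\end{lemma}

\begin{proof}
Suppose that $x$ lies outside the closure $N$ of $\Lambda(S)\Delta(S)$. The sets $D(s)$ are closed, disjoint and finite in number, so every point outside $\bigcup_s\Int D(s)$ is in the closure of $\Delta(S)$. Hence $x\in\Int D(s_1)$ for some $s_1$. The point $s_1\inv x$ lies neither in $N$ nor in $\Int D(s_1\inv)$, so it lies in $\Int D(s_2)$ for some $s_2\neq s_1\inv$. Continuing, we get an infinite reduced word with $x\in s_1\cdots s_mD(s_{m+1})$ for all $m$. These sets contain $s_1\cdots s_{m+1}\Delta(S)$ and their diameters tend to $0$. Thus $x\in N$, a contradiction.
\end{proof}

\begin{proposition}\label{PropExt}
Let $S$ be shrinking and let $\Pi\subseteq\Delta(S)$ be finite. Let $a_1,\dots,a_k,b_1,\dots,b_k\in\Gamma$. Suppose there are non-empty open sets $O,O'$ such that the $a_iO$ are pairwise disjoint subsets of $\Delta(S)$, and so are the $b_iO'$. Then there are $\delta\in\Gamma$ and a shrinking family $S'\supseteq S$ which contains every $a_i\delta b_i\inv$ and satisfies $\Pi\subseteq\Delta(S')$.
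\end{proposition}

\begin{proof}
We may assume $\Pi\neq\emptyset$. As $X$ has no isolated point, there are $x\in O$ and $y\in O'$ such that the $2k$ points $a_ix,b_iy$ are distinct and outside $\Pi$. Take open sets $U\ni x$ and $V\ni y$ such that the $2k$ sets $a_i\overline U,b_i\overline V$ are pairwise disjoint subsets of $\Delta(S)\setminus\Pi$. Let $C$ be the constant of $S$, and let $L\geq1$ be a Lipschitz constant for the $a_i^{\pm1}$, the $b_i^{\pm1}$ and the elements of $S$. Let $\delta$ be given by the contraction property for $U$, $V$ and $\varepsilon=1/(4L^3C)$.

Put $D^-=\overline V$ and $D^+=\delta(X\setminus\Int D^-)\subseteq U$. Since $D^-$ is the closure of its interior, $\delta\inv(X\setminus\Int D^+)=D^-$. Add to $S$ the elements $s_i=a_i\delta b_i\inv$ and their inverses, with
\[
D(s_i)=a_iD^+,\qquad D(s_i\inv)=b_iD^- .
\]
Each letter sends $\Pi$ into its own set $D$, so the letters are distinct. We obtain a Schottky family $S'$ with $\Pi\subseteq\Delta(S')$.

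A new letter $s$ is $L^2\varepsilon$-Lipschitz on $D(s')$ for every $s'\in S'\setminus\{s\inv\}$. A reduced word of $l$ old letters is $2LC2^{-l}$-Lipschitz on $D(s')$, provided $s'\in S'$ is not the inverse of its last letter. Now let $ws'$ be reduced, where $w$ has $m$ letters, $r$ of them new. On $D(s')$, the word $w$ has Lipschitz constant at most
\[
(2LC)^{r+1}(L^2\varepsilon)^r\,2^{-(m-r)}=2LC\,2^{-m}.
\]
So $S'$ is shrinking.
\end{proof}

\section{Double and high transitivity}\label{SecTrans}

\subsection{Proof of Theorem \ref{ThmContr}}\label{SubContr}

A \emph{requirement} is either a finite set $F\subseteq\Gamma\setminus\{1\}$, or a pair of $k$-tuples $(a_i),(b_i)$ in $\Gamma$. We allow all $k\geq2$ if the action is topologically free, and only $k=2$ otherwise. Enumerate the requirements. We construct increasing sequences of shrinking families $S_n$ and of finite sets $\Pi_n\subseteq\Delta(S_n)$, starting from empty sets. Write $\Lambda_n=\Lambda(S_n)$. At step $n$ we treat the $n$-th requirement.

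\begin{enumerate}[label=(\roman*)]
\item Suppose it is a set $F$. For $f\in F$, pick $z_f\in X$ with $fz_f\neq z_f$. Take $c\in\Gamma$ sending all the points $z_f,fz_f$ into $\Delta(S_n)$, and add their images to $\Pi_n$. These images stay in $\Delta(S_m)$ for all $m\geq n$. By Lemmas \ref{LemTame} and \ref{LemSep}(1), $cFc\inv$ is disjoint from every $[\Lambda_m]$.

\item Suppose it is a pair $(a_i),(b_i)$. If two entries of one tuple lie in the same right coset of $[\Lambda_n]$, do nothing. Otherwise Lemma \ref{LemSep}(2) gives $\lambda_i,\lambda'_i\in\Lambda_n$ such that Proposition \ref{PropExt} applies to $(\lambda_ia_i)$, $(\lambda'_ib_i)$ and $\Pi_n$. It provides $S_{n+1}$ and $\delta$ with $a_i\delta b_i\inv\in\Lambda_{n+1}$ for all $i$.
\end{enumerate}

Let $M=\bigcup_n[\Lambda_n]$, and let $\Gamma$ act on $M\backslash\Gamma$ by right translations. By (i), each finite $F\subseteq\Gamma\setminus\{1\}$ has a point $Mc$ moved by all its elements. So the action is highly faithful. If $(Ma_i)$ and $(Mb_i)$ are tuples of distinct points of an allowed length, then (ii) gave $\delta$ with $Ma_i\delta=Mb_i$ for all $i$. \qed

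\subsection{Proof of Theorem \ref{ThmTree}}

The countable case follows from Lemma \ref{LemLimit} and Theorem \ref{ThmContr}. Assume that $\kappa=|\Gamma|=|V(\Tc)|$ is uncountable, and let $X=\partial\Tc$. For every infinite cardinal $\mu<\kappa$, some vertex has degree greater than $\mu$. By minimality, every half-tree contains such a vertex. Considering the branches at that vertex, we see that every half-tree contains a half-tree avoiding any prescribed set of fewer than $\kappa$ vertices.

Fix a vertex $o$. Two half-trees avoiding $o$ are nested or disjoint, so they are disjoint if their boundaries are. We use Schottky families with $|S|<\kappa$ and $D(s)=\partial H(s)$, where the $H(s)$ are pairwise disjoint half-trees avoiding $o$ and $s$ maps the complement of $H(s\inv)$ onto $H(s)$. Let $Y(S)$ be the set of vertices outside all the $H(s)$. If $y\in Y(S)$, each $H(s)$ lies in a single branch at $y$. Hence:
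\begin{equation}\label{eq:branch}
\text{all but at most $|S|$ branches $B$ at $y\in Y(S)$ satisfy $\partial B\subseteq\Delta(S)$.}
\end{equation}

\begin{claim}
Such a family is tame. Moreover, Proposition \ref{PropExt} holds within this class of families, with $\Pi$ replaced by a set of fewer than $\kappa$ vertices of $Y(S)$, and with the conclusion $\Pi\subseteq Y(S')$.
\end{claim}

\begin{proof}[Proof of the claim]
If $v\in H(s)$ is adjacent to $Y(S)$, then $s\inv v$ is the vertex outside $H(s\inv)$ which is adjacent to $H(s\inv)$. This vertex is in $Y(S)$, because two disjoint half-trees joined by an edge cover $\Tc$. By connectedness, $\Lambda(S)Y(S)=V(\Tc)$. Now any half-tree $H$ contains a vertex $\lambda y$ of degree greater than $|S|+\aleph_0$, where $\lambda\in\Lambda(S)$ and $y\in Y(S)$. All but one of the branches at $\lambda y$ lie in $H$. By \eqref{eq:branch}, $\partial H$ meets $\lambda\Delta(S)$. This proves tameness.

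For the extension, choose half-trees $U,V$ such that the $2k$ sets $a_i\partial U,b_i\partial V$ are pairwise disjoint subsets of $\Delta(S)$. Shrink $U$ and $V$ so that the half-trees $a_iU,b_iV$ avoid $\Pi\cup\{o\}$. These half-trees are then disjoint from each other and from the $H(s)$. Take a loxodromic element with attracting point in $\partial U$ and repelling point in $\partial V$. A large power $\delta$ of it maps the complement $V^c$ into $U$. Set $s_i=a_i\delta b_i\inv$, $H(s_i)=a_i\delta(V^c)$ and $H(s_i\inv)=b_iV$.
\end{proof}

Put $\theta=1$ if $\kappa$ is regular, and $\theta=\operatorname{cf}\kappa$ otherwise. Every half-tree contains a set of at most $\theta$ vertices which includes, for each $\mu<\kappa$, a vertex of degree greater than $\mu$. (If $\kappa$ is regular, some vertex has degree $\kappa$.) Call such a set \emph{large}.

Enumerate the requirements of Section \ref{SubContr} in order type $\kappa$. We construct increasing families $S_\alpha$ and sets of vertices $\Pi_\alpha\subseteq Y(S_\alpha)$, of size at most $|\alpha|+\theta+\aleph_0<\kappa$, taking unions at limit ordinals. Step (ii) is carried out as before, using the claim.

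In step (i), choose $z_f$ and $c$ as before. For each $g=cfc\inv$ with $f\in F$, the points $cz_f$ and $gcz_f$ are distinct points of $\Delta(S_\alpha)$. So there is a half-tree $H_g$ such that $H_g$ and $gH_g$ are disjoint subsets of $Y(S_\alpha)$. Choose a large set $W_g\subseteq H_g$, and add $W_g\cup gW_g$ to $\Pi_\alpha$.

At any later stage $\beta$, some $w\in W_g$ has degree greater than $|S_\beta|+\aleph_0$. Applying \eqref{eq:branch} at $w$ and at $gw$ gives a branch $B\subseteq H_g$ at $w$ with $\partial B\cup g\partial B\subseteq\Delta(S_\beta)$. By Lemma \ref{LemSep}(1), $g\notin[\Lambda(S_\beta)]$. We conclude as before, with $M=\bigcup_{\alpha<\kappa}[\Lambda(S_\alpha)]$. \qed

\subsection{Corollary \ref{CorTd} and examples}

\begin{proof}[Proof of Corollary \ref{CorTd}]
By Theorems \ref{ThmTree} and \ref{ThmContr} and Lemma \ref{LemLimit}, we have $\td(\Gamma)\geq2$, and $\td(\Gamma)=\infty$ in the topologically free case. In the other case, $\td(\Gamma)\leq3$ and every faithful $3$-transitive action is conjugate to the action on an orbit in $X$. This is \cite[Theorem 1.4, Corollary 1.5]{LBMB} for trees and \cite[Theorem I, Corollary J]{Ry} for hyperbolic spaces. Conversely, each orbit in $X$ is dense, so $\Gamma$ acts faithfully on it.
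\end{proof}

When $\Gamma\act X$ is not topologically free, there are two non-trivial elements with disjoint supports in $X$. A highly faithful action is then not conjugate to an orbit in $X$. So the rigidity of $3$-transitive actions just quoted fails for $2$-transitive actions, for \emph{every} such group in Corollary \ref{CorTd}.

\begin{example}
\begin{enumerate}[label=(\arabic*)]
\item The groups $G(C_d)^+$ of \cite[Section 8.3]{FLMMS} are shown there to have transitivity degree at most $2$. Their degree is exactly $2$.
\item In Theorem \ref{ThmTree}, the cardinality assumption holds whenever the pointwise stabilizer of some finite subtree has cardinality at most $|V(\Tc)|$. This covers acylindrical actions of groups of any cardinality. The theorem also shows that $\mathrm{PGL}_2(\mathbb C((t)))$ is highly transitive.
\item Contraction passes to overgroups acting by Lipschitz maps. So every countable group of real-analytic diffeomorphisms of $S^n$ containing a lattice of the M\"obius group is highly transitive.
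\end{enumerate}
\end{example}

\section{Halfspace systems over hyperbolic groups}\label{SecSystems}

\subsection{Definitions}

Let $G$ be a group and $I$ a finite set with a fixed-point-free involution $i\mapsto i^*$. Let $P=G\times I$. We write $gi$ for $(g,i)$, and set $(gi)^*=gi^*$ and $\pi(gi)=g$. A \textbf{halfspace structure} is a $G$-invariant preorder $\leq$ on $P$ such that
\[
p\leq q\ \Longrightarrow\ q^*\leq p^*,\qquad\text{and}\qquad p\not\leq p^*\quad\text{for all }p.
\]
One should think of inclusion and complementation of subsets. We write $p\equiv q$ if $p\leq q\leq p$. We say that $p$ \textbf{meets} $q$ if $p\not\leq q^*$. This relation is reflexive and symmetric, and it persists when $p$ and $q$ are increased. Every $p$ meets $q$ or $q^*$. We say that $g\in G$ \textbf{compresses} $b\in P$ if $gb\leq b$.

The preorder is encoded by the sets $R(i,j)=\{g:gi\leq j\}$. A family of subsets of $G$ arises in this way exactly when
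\begin{equation}\label{eq:R}
1\in R(i,i),\quad 1\notin R(i,i^*),\quad R(j,l)R(i,j)\subseteq R(i,l),\quad R(i,j)\inv=R(j^*,i^*).
\end{equation}

\begin{definition}
A \textbf{mark} is a pair $(\gamma,k)\in(G\setminus\{1\})\times P$ such that $\gamma k\equiv k$, and every $b$ compressed by $\gamma$ satisfies $k\leq b$ or $b\equiv k^*$.
\end{definition}

If $(\gamma,k)$ is a mark, so is $(g\gamma g\inv,gk)$ for every $g\in G$.

\begin{definition}
A \textbf{system} $(G,P,\Mc)$ consists of a non-cyclic torsion-free hyperbolic group $G$, a halfspace structure $P$, and a finite set $\Mc$ of marks, subject to the conditions below. We call $\gamma$ \emph{marked} if $(\gamma,k)\in\Mc$ for some $k$.
\begin{enumerate}[label=(S\arabic*)]
\item There is $C$ such that, whenever $p\leq q$, every point of a geodesic $[\pi(p),\pi(q)]$ is within $C$ of $\pi(r)$ for some $r$ with $p\leq r\leq q$.
\item If $g^m$ compresses $b$ for some $m\geq1$, then $g$ compresses $b$.
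\item If $g\neq1$ is not commensurable with a marked element, then any two elements compressed by $g$ meet.
\end{enumerate}
A \textbf{morphism} of systems is a group homomorphism together with an equivariant map of halfspace structures which preserves $\leq$ and $*$, sending $\Mc$ into the new set of marks.
\end{definition}

By the Morse lemma, (S1) does not depend on the finite generating set, and it suffices to check it on one geodesic for each pair $p\leq q$.

\begin{example}\label{ExFree}
Let $G$ be free of rank two, $P$ the set of half-trees of its Cayley tree ordered by inclusion, and $\Mc=\emptyset$. Condition (S1) is clear. An element $g\neq1$ compresses a half-tree exactly when the half-tree is cut off by an edge of the axis of $g$ and contains the attracting end. This gives (S2) and (S3).
\end{example}

\subsection{Mixing subgroups}

Fix a system $(G,P,\Mc)$.

\begin{lemma}\label{LemPump}
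Suppose that $g^jp\leq q$ for infinitely many $j>0$. Then there is $b$ such that $gb\leq b\leq q$ and $g^jp\leq b$ for all large $j$.
\end{lemma}

\begin{proof}
If $g=1$, take $b=q$. Otherwise $l\mapsto g^l$ is a quasi-geodesic. Since quadrilaterals are slim, there is $D$ such that, for $0\leq l\leq l'$ and $x\in G$, the point $g^l$ is within $D$ of $[1,\pi(q)]\cup[\pi(q),x]\cup[x,g^{l'}]$. Let $K=\max(|\pi(p)|,|\pi(q)|,C+D)$, and choose $m\geq1$ with $|g^l|>K+D$ for all $l\geq m$.

Suppose that $l\geq m$, $r\leq q$ and $d(\pi(r),g^{l+m})\leq K$. Then $g^l$ is within $D$ of $[\pi(q),\pi(r)]$. By (S1), there is $r'$ with $r\leq r'\leq q$ and $d(\pi(r'),g^l)\leq K$.

Let $N$ be the number of $r\in P$ with $|\pi(r)|\leq K$, and take $j\geq(N+1)m$ with $g^jp\leq q$. Iterating the previous step gives
\[
g^jp=r_0\leq r_1\leq\dots\leq r_N\leq q,\qquad d(\pi(r_s),g^{j-sm})\leq K .
\]
Two of the elements $g^{sm-j}r_s$ coincide. So $g^{(s'-s)m}r_{s'}=r_s\leq r_{s'}$ for some $s<s'$. By (S2), $g$ compresses $b=r_{s'}$. For $j'\geq j$ we get $g^{j'}p\leq g^{j'-j}b\leq b$.
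\end{proof}

\begin{lemma}\label{LemMix}
Let $(\gamma,k)$ be a mark. Suppose that $q$ meets $k$, and that $p$ meets $k$ or $q$. Then $\gamma^jp$ meets $q$ for all large $j$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{LemPump} gives $b$ compressed by $\gamma$ with $\gamma^jp\leq b\leq q^*$ for some $j$. Since $q$ meets $k$, we cannot have $k\leq b$. So $b\equiv k^*$, and $p\leq\gamma^{-j}k^*\equiv k^*\leq q^*$. Thus $p$ meets neither $k$ nor $q$, a contradiction.
\end{proof}

\begin{lemma}\label{LemCover}
If $hk^*\leq k$, then every $p$ meets $k$ or $hk$, and $hk$ meets $k$.
\end{lemma}

\begin{proof}
We have $k^*\leq hk$, which gives the first assertion. If $hk\leq k^*$, then $hk\equiv k^*$ and $h^2k\equiv k$. By (S2), $k^*\equiv hk\leq k$, which is impossible.
\end{proof}

Call a subgroup $H\leq G$ \textbf{mixing} if for every finite $A\subseteq P$ there is $h\in H$ such that $hp$ meets $q$ for all $p,q\in A$. The next proposition is the key to Theorem \ref{ThmCounter}. The point is that the same $a$ works for every $\delta$, and keeps working after any morphism of systems.

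\begin{proposition}\label{PropMix}
Let $(\gamma,k)$ be a mark and let $a\in G$ satisfy $ak^*\leq k$. For all $e\geq1$ and $\delta\in G$, the subgroups $\la\gamma^e,a\gamma^ea\inv\ra$ and $\la\gamma^e,\delta,a\delta a\ra$ are mixing and non-cyclic.
\end{proposition}

\begin{proof}
Let $H$ be one of these subgroups. If $H$ is cyclic, then (S2) gives $hk\equiv k$ for all $h\in H$, so $H$ is not mixing. It therefore suffices to prove that $H$ is mixing. Suppose that this fails for a finite set $A$.

\begin{claim}
Let $(\gamma_1,k_1)$ and $(\gamma_2,k_2)$ be marks such that $\gamma_1^e,\gamma_2^e\in H$ and $k_1$ meets $k_2$. Then some $p\in A$ meets neither $k_1$ nor $k_2$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose not. By Lemma \ref{LemMix} for the first mark, there is a power $h$ of $\gamma_1^e$ such that $hp$ meets $k_2$ for all $p\in A$. By the same lemma for the second mark, there is a power $h'$ of $\gamma_2^e$ such that $h'hp$ meets $hq$ for all $p,q\in A$. The element $h\inv h'h\in H$ contradicts the choice of $A$.
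\end{proof}

By the claim and Lemma \ref{LemCover}, no $h\in G$ satisfies both $hk^*\leq k$ and $h\gamma^eh\inv\in H$. Taking $h=a$ settles the first subgroup.

Let $H=\la\gamma^e,\delta,a\delta a\ra$. If $\delta k\leq k^*$, then
\[
a\delta a\,k^*\leq a\delta k\leq ak^*\leq k ,
\]
and $h=a\delta a$ gives a contradiction. So $k$ meets $\delta\inv k$. Put $g=a\delta$, and note that $g^2=(a\delta a)\delta\in H$. For each $j>0$, the claim applies to $k_1=g^{-2j}k$ and $k_2=g^{-2j}\delta\inv k$. It gives $p\in A$ with
\[
g^{2j}p\leq k^*\qquad\text{and}\qquad g^{2j+1}p=a(\delta g^{2j}p)\leq ak^*\leq k .
\]
Some $p$ occurs for infinitely many $j$. By Lemma \ref{LemPump}, for large $l$ we have both $g^lp\leq k^*$ and $g^lp\leq k$. This is impossible.
\end{proof}

\subsection{Quotients of systems}

\begin{proposition}\label{PropQuot}
Let $(G,P,\Mc)$ be a system and $H\leq G$ a non-cyclic mixing subgroup. There is a morphism to a system $(\bar G,\bar P,\bar\Mc)$ which maps $H$ onto $\bar G$.
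\end{proposition}

\begin{proof}
Let $R=\bigcup_{i,j}R(i,j)$. This set is symmetric and contains $1$. By (S1), geodesics from $1$ to points of $R$ stay within $C$ of $R$, so $R$ is quasiconvex. If $h=e_1re_2$ with $r\in R(i,j)$, then $h(e_2\inv i)$ does not meet $e_1j^*$. Since $H$ is mixing, it follows that $H\not\subseteq E_1RE_2$ for all finite $E_1,E_2$.

By Theorem \ref{ThmMin}(1), the union $Q$ of $RR$ and the set of marked elements is quasiconvex and small relative to $H$. Let $\varphi:G\to\bar G$ be given by Theorem \ref{ThmMin}(2). The statements on conjugacy and centralizers combine into the following lifting property.
\begin{itemize}
\item[(L)] If $u,v\in Q$ and $\bar c\inv\varphi(u)\bar c=\varphi(v)$, then $\bar c=\varphi(c)$ for some $c$ with $c\inv uc=v$.
\end{itemize}
As $\varphi$ is injective on $R$, the sets $\varphi(R(i,j))$ satisfy \eqref{eq:R}. They define a halfspace structure $\bar P=\bar G\times I$. Let $\bar\Mc$ be the image of $\Mc$.

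\emph{Marks.} Let $(\gamma,k)\in\Mc$. Then $\varphi(\gamma)\neq1$. If $\varphi(\gamma)$ compresses $\bar ci$, then $\bar c\inv\varphi(\gamma)\bar c\in\varphi(R(i,i))$. By (L), $\bar ci$ is the image of an element compressed by $\gamma$. So the image of $(\gamma,k)$ is a mark.

\emph{Condition} (S1). For $g\in R(i,j)$ we have $|\varphi(g)|=|g|$. So $\varphi$ maps a geodesic $[1,g]$ to a geodesic, and (S1) passes to $\bar P$.

\emph{Condition} (S2). Let $\bar g\neq1$. After conjugating, suppose that $\bar g^m$ compresses $i\in I$. Then $\bar g^m=\varphi(r)$ with $r\in R(i,i)\setminus\{1\}$. By (L), $\bar g=\varphi(g)$ with $g\in C_G(r)$. The map $\varphi$ is injective on the cyclic group $C_G(r)$, because $\varphi(r)$ has infinite order. So $g^m=r$, and $g$ compresses $i$. Hence so does $\bar g$.

\emph{Condition} (S3). Suppose that $\bar g\neq1$ compresses two elements which do not meet. After translating, these are $j\in I$ and $\varphi(c)i$ with $c\in R(i,j^*)$. Then $\bar g=\varphi(g)$ with $g\in R(j,j)$, and $\varphi(c\inv gc)=\varphi(r)$ with $r\in R(i,i)$. Injectivity on $RR$ gives $gc=cr$. So $g$ compresses $j$ and $ci$, which do not meet. Therefore $g$ is commensurable with a marked element, and so is $\bar g$.
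\end{proof}

\subsection{Extensions of systems}

\begin{proposition}\label{PropAdd}
Let $(G,P,\Mc)$ be a system. Suppose we are given either
\begin{enumerate}[label=(\alph*)]
\item two elements $p_1,p_2\in P$ which meet, or
\item a generator $\gamma_0$ of a maximal cyclic subgroup, not commensurable with a marked element.
\end{enumerate}
Then there is a morphism to a system $(G*\la t\ra,P',\Mc')$ containing an element $n\in P'$ with $tn^*\leq n$, such that $n\leq p_1$ and $n\leq p_2$ in case (a), and $(\gamma_0,n)\in\Mc'$ in case (b).
\end{proposition}

\begin{proof}
\emph{Step 1: adding $n$.} In case (a), let $Z=\{1\}$ and let $\sigma$ be the set of elements above $p_1$ or above $p_2$. In case (b), let $Z=\la\gamma_0\ra$ and let $\sigma$ be the set, possibly empty, of elements above some element compressed by $\gamma_0$. In both cases $\sigma$ is upward closed and $Z$-invariant. Its elements pairwise meet; in case (b) this is (S3).

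Add $n,n^*$ to $I$. Keep the order on $P$, and add exactly the following relations, for $g,h\in G$ and $q\in P$:
\[
\begin{array}{ll}
gn\leq q\ \text{ and }\ q^*\leq gn^*&\text{if }q\in g\sigma,\\
gn\leq hn^*&\text{if some }q\in g\sigma\text{ has }q^*\in h\sigma,\\
gn\leq hn\ \text{ and }\ gn^*\leq hn^*&\text{if }g\inv h\in Z .
\end{array}
\]
The result is transitive, because $\sigma$ is upward closed and $Z$-invariant. Also $n\not\leq n^*$, because the elements of $\sigma$ meet. So we have a halfspace structure $P^+$.

Let us check (S1). By slimness of triangles, if its conclusion holds for $p\leq r$ and for $r\leq q$, it holds for $p\leq q$ with a boundedly larger constant. Using translation and the involution, we are reduced to the relations $zn\leq n$ with $z\in Z$, and $n\leq q$ with $q\in\sigma$. The first case follows from quasiconvexity of $Z$. In case (a), the second follows from $n\leq p_s\leq q$ for some $s\in\{1,2\}$. In case (b), take $b$ with $\gamma_0b\leq b\leq q$, so that
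\[
n\equiv zn\leq\gamma_0^jb\leq q\qquad(z\in Z,\ j\geq0).
\]
Each point of $[1,\pi(q)]$ is uniformly close to one of
\[
[1,\gamma_0^j],\qquad \gamma_0^j[1,\pi(b)],\qquad[\pi(\gamma_0^jb),\pi(q)].
\]
The middle segment is excluded when $j$ is large. The first is uniformly close to $Z$, and (S1) for $P$ applies to the third.

An element $h$ compresses $gn$, or $gn^*$, exactly when $h\in gZg\inv$. Since $Z$ is closed under roots, (S2) holds. No marked element is conjugate into $Z$, so the elements of $\Mc$ remain marks. In case (b), malnormality of $Z$ shows that the new elements compressed by $\gamma_0$ are equivalent to $n$ or $n^*$, while the old ones lie above $n$. So $(\gamma_0,n)$ is a mark. Let $\Mc'=\Mc$ in case (a), and $\Mc'=\Mc\cup\{(\gamma_0,n)\}$ in case (b). The group elements concerned by (S3) compress no new element, so $(G,P^+,\Mc')$ is a system.

\medskip
\emph{Step 2: adding $t$.} Let $G'=G*\la t\ra$, a torsion-free hyperbolic group. It acts with trivial edge stabilizers on the Bass--Serre tree with vertex set $G'/G$. The oriented edges are the pairs $e=(g,\epsilon)\in G'\times\{\pm1\}$. The edge $e$ goes from $gG$ to $gt^\epsilon G$, and $\bar e=(gt^\epsilon,-\epsilon)$. The set $P'=G'\times(I\cup\{n,n^*\})$ is a disjoint union of copies $gP^+$, one over each vertex. Put
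\[
u_e=gn^*,\qquad v_e=gt^\epsilon n,\qquad\text{so that }u_{\bar e}=v_e^*.
\]
Give $P'$ the preorder generated by those of the copies and by the relations $u_e\leq v_e$. It is $G'$-invariant and reversed by $*$. The edge $(t,-1)$ gives $tn^*\leq n$.

A chain of generating relations projects to a path in the tree. This path never crosses $e$ and then $\bar e$, since that would require $v_e\leq v_e^*$ inside one copy. So it is a geodesic. Consequently, if $e_1,\dots,e_m$ is the geodesic from the vertex of $p$ to that of $q$, then $p\leq q$ holds exactly when
\begin{equation}\label{eq:chain}
p\leq u_{e_1},\quad v_{e_1}\leq u_{e_2},\quad\dots,\quad v_{e_m}\leq q
\end{equation}
hold inside the copies. For $m=0$ this says that the order on each copy is unchanged. Thus $P'$ is a halfspace structure. A geodesic from $\pi(p)$ to $\pi(q)$ is obtained by joining geodesics in cosets of $G$, one for each relation in \eqref{eq:chain}, by edges labelled $t^{\pm1}$. This gives (S1).

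Suppose that $h\neq1$ and that $h^m$ compresses $b$, where $m\geq1$. Let $w$ be the vertex of $b$. We claim that $w$ is fixed by $h^m$ or lies on its axis. Otherwise the geodesic from $h^mw$ to $w$ ends with some edge $e$ and begins with $h^m\bar e$. Then \eqref{eq:chain} gives $h^mb\leq h^mv_e^*$ and $v_e\leq b$. So $v_e\leq v_e^*$, which is impossible.

If $h$ is elliptic, then $h$ and $h^m$ fix the same unique vertex, and $b$ lies in the copy over that vertex. So (S2) and (S3) for $h$ are inherited from $P^+$, and the elements of $\Mc'$ remain marks.

If $h$ is loxodromic on the tree, list the edges of its axis as a path $(e_s)_{s\in\Z}$ oriented so that $he_s=e_{s-\ell}$ with $\ell\geq1$. Apply \eqref{eq:chain} to $h^{mj}b\leq b\leq h^{-mj}b$ for all $j\geq1$. We get $u_{e_s}\leq v_{e_s}\leq u_{e_{s+1}}$ for all $s$. We also get $v_{e_s}\leq b\leq u_{e_{s+1}}$ for the edge $e_s$ ending at $w$. Hence
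\[
hb\leq u_{e_{s+1-\ell}}\leq v_{e_s}\leq b ,
\]
which is (S2). Any two elements compressed by $h$ lie above a common $v_{e_s}$, so they meet. This is (S3).
\end{proof}

\section{Necessity of the contraction assumption}\label{SecCounter}

We now prove Theorem \ref{ThmCounter}.

\subsection{Construction of the group}

We build systems $(G_m,P_m,\Mc_m)$, each with a morphism to the next, and elements $x_m\in P_m$ with $x_{m+1}\leq x_m$. We use the same name for an object and its later images. Start with Example \ref{ExFree} and any half-tree $x_0$. There are three kinds of tasks.

\begin{enumerate}[label=(T\arabic*)]
\item \emph{Given $q\in P_m$.} Choose $p_2\in\{q,q^*\}$ meeting $p_1=x_m$. Apply Proposition \ref{PropAdd}(a), and set $x_{m+1}=n$.
\item \emph{Given $g\in G_m$.} If $g$ is non-trivial and not commensurable with a marked element, apply Proposition \ref{PropAdd}(b) to a generator of its centralizer.
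\item \emph{Given a finite subset of $G_m$.} If it generates a non-cyclic mixing subgroup, apply Proposition \ref{PropQuot} to this subgroup.
\end{enumerate}
In (T2) and (T3), we keep $x_{m+1}=x_m$, and we do nothing if the condition fails. Each stage gives rise to countably many tasks. We can therefore arrange that every task is treated, for the current images of its data, at infinitely many later stages.

Marks are only created in (T2). So for every $(\gamma,k)\in\Mc_m$ there is $a\in G_m$ with $ak^*\leq k$, namely the letter $t$ added with this mark.

Let $\Gamma=\varinjlim G_m$ and $P_\infty=\varinjlim P_m$, where $p\leq q$ if this holds at some stage. Then $p\not\leq p^*$ for all $p\in P_\infty$. The group $\Gamma$ is countable and torsion-free. Commutation is a transitive relation on $\Gamma\setminus\{1\}$, since this is true in each $G_m$.

\subsection{The extreme boundary}

Let $\xi=\{p\in P_\infty:x_m\leq p\text{ for some }m\}$. This set is upward closed. By (T1), it contains exactly one element of each pair $\{p,p^*\}$. Let $X$ be the closure of $\Gamma\xi$ in $\{0,1\}^{P_\infty}$. Every point of $X$ has the same two properties. So the clopen sets $X_p=\{\eta\in X:p\in\eta\}$ satisfy
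\[
X_{p^*}=X\setminus X_p,\qquad gX_p=X_{gp},\qquad p\leq q\ \Longrightarrow\ X_p\subseteq X_q .
\]
The sets $X_{x_m}$ form a decreasing basis of neighbourhoods of $\xi$. Since $x_0$ has three pairwise disjoint translates, $X$ has at least three points.

Let $U,V\subseteq X$ be non-empty and open. There are $g,h\in\Gamma$ such that $gX_{x_m}\subseteq U$ and $hX_{x_m}\subseteq V$ for all large $m$. By (T1), for some such $m$ there is $t\in\Gamma$ with $tx_m^*\leq x_m$. Then $gth\inv(X\setminus V)\subseteq U$. So the action is extreme. In particular $\Gamma\neq\{1\}$, and $X$ has no isolated point, so it is a Cantor set.

\subsection{End of the proof}

\emph{Property \eqref{eq:gen}.} Let $g\in\Gamma\setminus\{1\}$. The property is invariant under conjugation. By (T2), we may therefore assume that $\la g\ra$ contains $\gamma^e$, where $e\geq1$ and $(\gamma,k)\in\Mc_m$ for some $m$. Take $a\in G_m$ with $ak^*\leq k$.

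Let $\delta\in\Gamma$, and choose a preimage of it at some stage after $m$. By Proposition \ref{PropMix}, the subgroups $\la\gamma^e,a\gamma^ea\inv\ra$ and $\la\gamma^e,\delta,a\delta a\ra$ are non-cyclic and mixing at \emph{every} later stage. By (T3), each of them equals $G_l$ for infinitely many $l$. So both have image $\Gamma$ in the limit. This proves \eqref{eq:gen}. In particular, $\Gamma$ is simple and $2$-generated. Being simple and torsion-free, it is not abelian.

\medskip
\emph{Topological freeness.} Suppose that $g\neq1$ fixes a non-empty open set pointwise. Since the action is extreme, every non-empty open set contains the support of a conjugate of $g$. Let $g_1=g$ and $g_2=aga\inv$, with $a$ as in \eqref{eq:gen}. Choose disjoint non-empty open sets $U_1,U_2$ such that $g_i$ fixes $U_i$ pointwise, and conjugates $h_i$ of $g$ supported in $U_i$. Consecutive terms of the sequence $g_1,h_1,h_2,g_2$ have disjoint supports, so they commute. By transitivity of commutation, $\Gamma=\la g_1,g_2\ra$ is abelian, a contradiction.

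\medskip
\emph{No $2$-transitive action.} Suppose that $\Gamma$ acts $2$-transitively, on the left, on a set with at least two points. Let $\Lambda$ be the stabilizer of a point $\omega$. Some element exchanges $\omega$ with another point. Its square $g$ lies in $\Lambda$, and $g\neq1$ because $\Gamma$ is torsion-free. Let $a$ be given by \eqref{eq:gen}.

There is $h\in\Gamma$ with $h\omega=a\omega$ and $ha\omega=\omega$; if $a\omega=\omega$, take $h=1$. Then $\delta=a\inv h$ and $a\delta a=ha$ both lie in $\Lambda$. By \eqref{eq:gen}, $\Lambda=\Gamma$, which contradicts transitivity. \qed

\end{document}
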